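\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Finiteness for the quantum $K$-ring of the flag manifold]{A short proof of finiteness for the quantum $K$-ring of the flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the equivariant quantum $K$-product of the complete flag manifold is finite, by multiplying rational curves by diagonal matrices and using the action of the symmetric group.
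\end{abstract}

\maketitle

This note gives a short proof of the finiteness theorem of Anderson, Chen, and Tseng \cite{act1}, together with an explicit bound on degrees.

\begin{thm*}
Every Schubert structure constant of the small quantum $K$-ring $QK_T(Fl_{r+1})$ is a polynomial in the Novikov variables $Q_1,\ldots,Q_r$ over the representation ring of $T$. Its degree in $Q_i$ is at most $i(r+1-i)$.
\end{thm*}

\noindent
Theorem~\ref{t.finite} below states this for an arbitrary basis.

Finiteness was first obtained for Grassmannians \cite{bm} and cominuscule spaces \cite{bcmp}. For $Fl_{r+1}$, the argument of \cite{act1} combines estimates on the $J$-function \cite{gl} with the $q$-difference module structure of quantum $K$-theory \cite{imt}. Its extension to $G/P$ uses the singularities of zastava spaces \cite{act2}. Finiteness also follows from the comparison with the $K$-homology of the affine Grassmannian. Kato proved that comparison using semi-infinite flag manifolds \cite{kato}. Chow and Leung reproved it by virtual localization and degeneration on moduli of sections of $G/P$-bundles, parametrized by affine Bott--Samelson varieties \cite{cl}.

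The proof given here is for type A, and needs none of these tools. It has two steps. First, multiplying a map $\PP^1\to Fl_{r+1}$ by $\mathrm{diag}(z,\ldots,z,1,\ldots,1)$ shows that two Gromov--Witten varieties are birational. This computes all quantum products with $r$ special classes, the \emph{Seidel classes}. Second, the property of having finite products with every class survives permutations, divided differences, and products. These operations lead from the Seidel classes to the class of a point, and from there to every Schubert class.

The product formula in the first step is known. It originates in work of Seidel \cite{s}, and multiplying maps by a cocharacter is Belkale's method for proving it in quantum cohomology \cite{b}; see \cite{cmp} for the equivariant version. In quantum $K$-theory it was proved for Grassmannians and cominuscule spaces in \cite{llsy,bcp1,bcp2}, and conjectured in general in \cite{bcp2}. Ikeda, Kouno, and Naito \cite{ikn} deduced the general case from Kato's theorem, which already contains finiteness, so we need an independent proof. The divided differences of the second step are those of \cite{mns}; they are applied to the point class in \cite{mans}. The idea that both kinds of operators belong to one affine symmetry goes back to Peterson and underlies \cite{kato} and \cite{cl}, the latter being the closest earlier proof. What we add is the observation that Belkale's transformation computes $K$-theoretic invariants directly, and the deduction of finiteness from it.

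\subsection*{Flag varieties}
Put $n=r+1$, $X=Fl_n$, and $G=GL_n(\CC)$, with diagonal torus $T$ and upper triangular subgroup $B$. Let $e_1,\ldots,e_n$ be the standard basis of $\CC^n$ and let $\Lambda_a$ be the character of $\CC e_a$, so that $R(T)=\ZZ[\Lambda_1^{\pm1},\ldots,\Lambda_n^{\pm1}]$. (The statement with complex coefficients follows by extending scalars.) We write $[i]=\{1,\ldots,i\}$.

For $w\in S_n$, let $E_w\in X$ be the flag defined by the ordered basis $e_{w(1)},\ldots,e_{w(n)}$. Let $U_w$ be its $T$-stable open neighborhood on which the Pl\"ucker coordinates indexed by $w[1],\ldots,w[r]$ are nonzero. Each flag in $U_w$ is defined by a unique ordered basis $v_{w(1)},\ldots,v_{w(n)}$ of the form
\[
  v_b=e_b+\sum_{a\,:\,w^{-1}(a)>w^{-1}(b)}x_{ab}\,e_a .
\]
The $x_{ab}$ identify $U_w$ with an affine space, and $\mathrm{diag}(t_1,\ldots,t_n)$ multiplies the coordinate $x_{ab}$ of a flag by $t_a/t_b$.

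A total order $\prec$ on $[n]$ defines a Borel subgroup $B_\prec\supset T$, consisting of the matrices whose $(a,b)$ entry vanishes for $a\succ b$. The usual order gives $B$, and reversing an order gives the opposite Borel subgroup. The orbits of $B_\prec$ are the cells
\begin{equation}\label{e.cell}
  B_\prec E_w=\{x_{ab}=0\text{ whenever }a\succ b\}\subset U_w .
\end{equation}
Two cells are called \emph{opposite} if they are orbits of opposite Borel subgroups containing $T$.

Let $X_w$ be the closure of $BE_w$ and let $\OO_w=[\OO_{X_w}]\in K_T(X)$. We use the following classical facts: $X_w$ has rational singularities \cite[\S3.4]{bk}; the $\OO_w$ form an $R(T)$-basis of $K_T(X)$; and the pairing $\chi(X,\alpha\beta)$ is perfect \cite{kk}. All Euler characteristics are $T$-equivariant.

Permutation matrices act on $X$ and normalize $T$. Hence $S_n$ acts on $K_T(X)$, permuting the scalars $\Lambda_a$, with $v[\OO_Y]=[\OO_{vY}]$ for every $T$-stable subvariety $Y$. The next lemma is the usual divided difference formula (see \cite{mns}).

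\begin{lemma}\label{l.demazure}
Let $s=s_i$ be the transposition of $i$ and $i+1$. If $\ell(sw)>\ell(w)$, then
\[
  (\Lambda_i-\Lambda_{i+1})\,\OO_{sw}=\Lambda_i\,(s\OO_w)-\Lambda_{i+1}\,\OO_w .
\]
\end{lemma}

\begin{proof}
Let $P=B\cup BsB$. Then $P/B\cong\PP(\CC e_i\oplus\CC e_{i+1})$ as $T$-varieties. If $L$ is the tautological line bundle, the fixed points have classes $[B]=1-L\Lambda_{i+1}^{-1}$ and $[sB]=1-L\Lambda_i^{-1}$. Thus $\Lambda_i-\Lambda_{i+1}=\Lambda_i[sB]-\Lambda_{i+1}[B]$. Pull this identity back to the fiber bundle $P\times^BX_w$, and push it forward along the action map to $X_{sw}$. That map is birational, its source and target have rational singularities, and it sends the fibers over $B$ and $sB$ isomorphically onto $X_w$ and $sX_w$.
\end{proof}

\subsection*{The quantum product}
The degree of a curve in $X$ is the tuple $d=(d_1,\ldots,d_r)$ of its degrees under the Pl\"ucker maps $X\to\PP(\bigwedge^i\CC^n)$. We compare degrees componentwise and set $Q^d=\prod_i Q_i^{d_i}$.

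For $d\geq0$, let $M_d=\overline{M}_{0,3}(X,d)$ be the coarse moduli space of stable maps. It is an irreducible projective variety with finite quotient singularities, hence rational singularities, and the maps with smooth domain form a dense open subset \cite{fp,kp}. Placing the marked points at $0,\infty,1$ identifies this subset with the variety $\Hom_d(\PP^1,X)$ of maps of degree $d$. We name the evaluation maps $\ev_0,\ev_\infty,\ev_1$ accordingly. The $K$-theoretic Gromov--Witten invariants of $\alpha,\beta,\gamma\in K_T(X)$ are
\[
  \langle\alpha,\beta,\gamma\rangle_d=\chi(M_d,\ \ev_0^*\alpha\cdot\ev_\infty^*\beta\cdot\ev_1^*\gamma)\in R(T),
\]
understood to be zero unless $d\geq0$. Extend $\langle\alpha,\beta,\gamma\rangle=\sum_dQ^d\langle\alpha,\beta,\gamma\rangle_d$ to an $R(T)[[Q]]$-trilinear form on $QK_T(X)=K_T(X)[[Q]]$. The quantum metric is the pairing $\langle\alpha,1,\gamma\rangle$. It reduces to $\chi(X,\alpha\gamma)$ modulo $Q$, so it is perfect. The quantum product is defined by
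\begin{equation}\label{e.def}
  \langle\alpha\star\beta,1,\gamma\rangle=\langle\alpha,\beta,\gamma\rangle\qquad\text{for all }\gamma .
\end{equation}
It is commutative and associative, with unit $1$ \cite{g,l}; see also \cite[\S5]{bm}.

The evaluation maps are $G$-equivariant, so $\langle v\alpha,v\beta,v\gamma\rangle_d=v\langle\alpha,\beta,\gamma\rangle_d$ for $v\in S_n$. Letting $S_n$ fix the $Q_i$, we obtain from \eqref{e.def}, as in \cite{mns},
\begin{equation}\label{e.weyl}
  v(\alpha\star\beta)=(v\alpha)\star(v\beta).
\end{equation}

\subsection*{Gromov--Witten varieties}
For opposite cells $C$ and $C'$, let $\Hom_d(C,C')$ be the scheme of maps $f\colon\PP^1\to X$ of degree $d$ with $f(0)\in C$ and $f(\infty)\in C'$. We regard it as a $T$-scheme over $X$ by means of $f\mapsto f(1)$. The following lemma lets us ignore reducible curves. Its proof is a standard Kleiman transversality argument (compare \cite[\S\S2--3]{bcmp}), followed by birational invariance of Euler characteristics, as used in \cite{gl,act1}.

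\begin{lemma}\label{l.open}
Let $C,C'$ be opposite cells, with closures $Y,Y'$. Then $\Hom_d(C,C')$ is reduced, and $\langle[\OO_Y],[\OO_{Y'}],\gamma\rangle_d$ depends only on $\gamma$ and on the isomorphism class of $\Hom_d(C,C')$ as a $T$-scheme over $X$. It is zero if this scheme is empty.
\end{lemma}

\begin{proof}
We may assume $d\geq0$. Let $V=\ev_0^{-1}(Y)\cap\ev_\infty^{-1}(Y')\subset M_d$, as a scheme. It contains $\Hom_d(C,C')$ as an open subscheme. Consider
\[
  \pi\colon G\times G\times M_d\to X\times X,\qquad (g,g',f)\mapsto(g\,\ev_0(f),\ g'\ev_\infty(f)).
\]
This map is flat, since it is equivariant for $G\times G$, which acts transitively on the target. Let $\mathcal{V}=\pi^{-1}(Y\times Y')$. The $B$-bundle $G\to X$ is Zariski locally trivial. Hence so is $\mathcal{V}\to M_d$, and its fiber is a $(B\times B)$-bundle over $Y\times Y'$. It follows that $\mathcal{V}$ is an irreducible variety with rational singularities. The conditions $f\in\Hom_d(\PP^1,X)$ and $\pi(g,g',f)\in C\times C'$ define a nonempty, hence dense, open subset $\mathcal{V}^\circ\subset\mathcal{V}$.

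Let $H,H'$ be opposite Borel subgroups having $C,C'$ as orbits, let $N$ be the unipotent radical of $H$, and put $A=N\times H'\times G$. Since multiplication $N\times H'\to G$ is an open immersion, so is
\[
  j\colon A\times M_d\to G\times G\times M_d,\qquad (u,h,g,f)\mapsto(ug,\ hg,\ g^{-1}f).
\]
We have $\pi j(u,h,g,f)=(u\,\ev_0(f),\,h\,\ev_\infty(f))$, and $N\times H'$ preserves $Y\times Y'$ and $C\times C'$. Therefore
\[
  j^{-1}(\mathcal{V})=A\times V\qquad\text{and}\qquad j^{-1}(\mathcal{V}^\circ)=A\times\Hom_d(C,C').
\]
So $V$ is empty or an irreducible variety with rational singularities, and $\Hom_d(C,C')$ is dense in it. For the same reason, the derived pullback of $\OO_{Y\times Y'}$ along the flat map $\pi j$ agrees with its derived pullback along $A\times M_d\to M_d\to X\times X$. Thus $\OO_{Y\times Y'}$ has no higher derived pullbacks under $(\ev_0,\ev_\infty)$, and
\[
  \langle[\OO_Y],[\OO_{Y'}],\gamma\rangle_d=\chi(V,\ev_1^*\gamma).
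\]
This is zero if $\Hom_d(C,C')$ is empty.

Now suppose two choices of $(C,C',d)$ give nonempty isomorphic $T$-schemes over $X$, with compactifications $V_1$ and $V_2$ as above. Take a $T$-equivariant resolution $\widetilde V$ of the closure of the graph of the isomorphism in $V_1\times V_2$. The two maps $\widetilde V\to V_i\to X$ agree on a dense open set, so they are a single map $\rho$. Since the $V_i$ have rational singularities, the projection formula gives $\chi(V_1,\ev_1^*\gamma)=\chi(\widetilde V,\rho^*\gamma)=\chi(V_2,\ev_1^*\gamma)$.
\end{proof}

\subsection*{The Seidel classes}
Let $1\leq k\leq r$. Let $Z_k\subset X$ be the variety of flags whose $k$-dimensional member is spanned by $e_1,\ldots,e_k$, and let $c_k\in S_n$ be the rotation $a\mapsto a+k \pmod n$. For $w\in S_n$, define a degree $d(k,w)$ by
\[
  d(k,w)_i=|[i]\cap[k]|-|w[i]\cap[k]| .
\]
Since $\max(0,i+k-n)\leq|w[i]\cap[k]|\leq\min(i,k)$, we have
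\begin{equation}\label{e.bound}
  0\leq d(k,w)\leq m(k),\qquad\text{where } m(k)_i:=\min(i,\,k,\,n-i,\,n-k).
\end{equation}

\begin{proposition}\label{p.seidel}
For every $w\in S_n$,
\[
  \bigl(c_k\OO_{c_k^{-1}w}\bigr)\star[\OO_{Z_k}]=Q^{d(k,w)}\,\OO_w .
\]
\end{proposition}

\begin{proof}
Consider the order $k+1\prec\cdots\prec n\prec1\prec\cdots\prec k$. Then $B_\prec=c_kBc_k^{-1}$, so the cell $B_\prec E_w$ has closure $c_kX_{c_k^{-1}w}$. By \eqref{e.cell}, the orbit of $E_\id$ under the opposite Borel subgroup is
\[
  Z_k^\circ=\{x_{ab}=0\text{ whenever }b\leq k<a\}\subset U_\id ,
\]
with closure $Z_k$. The cells $BE_w$ and $U_\id$ form a second opposite pair, with closures $X_w$ and $X$. We will construct, for every $d\in\ZZ^r$, an isomorphism
\begin{equation}\label{e.iso}
  \Hom_d(BE_w,\,U_\id)\ \cong\ \Hom_{d+d(k,w)}(B_\prec E_w,\,Z_k^\circ)
\end{equation}
of $T$-schemes over $X$. By Lemma~\ref{l.open}, this gives
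\[
  Q^{d(k,w)}\langle\OO_w,1,\gamma\rangle=\langle c_k\OO_{c_k^{-1}w},[\OO_{Z_k}],\gamma\rangle
\]
for all $\gamma$, and the proposition follows from \eqref{e.def}.

Let $\lambda(z)=\mathrm{diag}(z,\ldots,z,1,\ldots,1)$, with $k$ entries equal to $z$. For a map $g\colon\PP^1\to X$, let $f\colon\PP^1\to X$ be the unique map with
\[
  f(z)=\lambda(z)\,g(z)\qquad\text{for }z\in\CC^* .
\]
The assignment $g\mapsto f$ is a bijection on the set of all maps $\PP^1\to X$. It commutes with $T$, and $f(1)=g(1)$. The image of $g$ meets a given chart $U_v$ if and only if the image of $f$ does. In that case their coordinates are rational functions of $z$, related by
\[
  x_{ab}(f)=\begin{cases}
    z\,x_{ab}(g)&\text{if }a\leq k<b\quad(\text{so }a<b\text{ and }a\succ b),\\
    z^{-1}x_{ab}(g)&\text{if }b\leq k<a\quad(\text{so }a>b\text{ and }a\prec b),\\
    x_{ab}(g)&\text{otherwise}\quad(\text{the two orders agree on }a,b).
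  \end{cases}
\]

\emph{The condition at $0$.} Use the chart $U_w$. By \eqref{e.cell}, $g(0)\in BE_w$ means that all $x_{ab}(g)$ are regular at $0$ and those with $a>b$ vanish there. In each of the three cases, this says exactly that $x_{ab}(f)$ is regular at $0$ and vanishes there if $a\succ b$. So it is equivalent to $f(0)\in B_\prec E_w$.

\emph{The condition at $\infty$.} Use the chart $U_\id$, where only the last two cases occur. All $x_{ab}(g)$ are regular at $\infty$ if and only if all $x_{ab}(f)$ are regular at $\infty$ and those with $b\leq k<a$ vanish there. So $g(\infty)\in U_\id$ is equivalent to $f(\infty)\in Z_k^\circ$.

\emph{The degree.} Suppose $g$ satisfies both conditions and has degree $d$. Write its $i$th Pl\"ucker map as a tuple of polynomials $(p_I(z))_{|I|=i}$ with no common factor. Since $g(0)\in U_w$ and $g(\infty)\in U_\id$, we have $p_{w[i]}(0)\neq0$ and $\deg p_{[i]}=d_i$. The tuple $(z^{|I\cap[k]|}p_I)$ represents $f$, and its greatest common divisor is a power of $z$. Since $f(0)\in U_w$, this power is $z^{|w[i]\cap[k]|}$. The reduced tuple of $f$ is therefore
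\begin{equation}\label{e.plucker}
  \bigl(z^{|I\cap[k]|-|w[i]\cap[k]|}\,p_I(z)\bigr)_{|I|=i}.
\end{equation}
Since $f(\infty)\in U_\id$, the $i$th degree of $f$ is the degree of the entry indexed by $[i]$, namely $d_i+d(k,w)_i$.

Thus $g\mapsto f$ is a bijection between the two sides of \eqref{e.iso}, which are reduced by Lemma~\ref{l.open}. By \eqref{e.plucker}, this bijection and its inverse only shift the coefficients of the Pl\"ucker polynomials, so both are morphisms.
\end{proof}

\subsection*{Finiteness}
For $m\in\ZZ_{\geq0}^r$, call a class $\alpha\in K_T(X)$ \emph{$m$-bounded} if, for every $\beta\in K_T(X)$, the product $\alpha\star\beta$ involves only monomials $Q^d$ with $d\leq m$. The $m$-bounded classes form an $R(T)$-submodule of $K_T(X)$.

\begin{lemma}\label{l.bounded}
Boundedness has the following properties.
\begin{enumerate}
\item[(a)] The class $[\OO_{Z_k}]$ is $m(k)$-bounded.
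\item[(b)] If $\alpha$ is $m$-bounded, $\alpha'$ is $m'$-bounded, and $\alpha\star\alpha'$ lies in $K_T(X)$, then $\alpha\star\alpha'$ is $(m+m')$-bounded.
\item[(c)] If $\alpha$ is $m$-bounded, so is $v\alpha$ for every $v\in S_n$.
\item[(d)] If $\OO_w$ is $m$-bounded and $\ell(s_iw)>\ell(w)$, then $\OO_{s_iw}$ is $m$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
As $w$ varies, the classes $c_k\OO_{c_k^{-1}w}$ form a basis of $K_T(X)$, so (a) follows from Proposition~\ref{p.seidel} and \eqref{e.bound}. Part (b) follows from associativity, and (c) from \eqref{e.weyl}. For (d), Lemma~\ref{l.demazure} and (c) show that $(\Lambda_i-\Lambda_{i+1})\OO_{s_iw}$ is $m$-bounded. The factor $\Lambda_i-\Lambda_{i+1}$ can be dropped, because $K_T(X)$ is a free module over the domain $R(T)$.
\end{proof}

\begin{theorem}\label{t.finite}
With respect to any $R(T)$-basis of $K_T(Fl_{r+1})$, the structure constants of $QK_T(Fl_{r+1})$ belong to $R(T)[Q_1,\ldots,Q_r]$, and have degree at most $i(r+1-i)$ in $Q_i$.
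\end{theorem}

\begin{proof}
For $0\leq k\leq r$, define a permutation in one-line notation by
\[
  w_k=(1,\ldots,k,\ n,n-1,\ldots,k+1).
\]
We show by induction on $k$ that $\OO_{w_k}$ is $(m(1)+\cdots+m(k))$-bounded. For $k=0$ this holds because $\OO_{w_0}=1$.

Let $k\geq1$ and put
\[
  u=c_k^{-1}w_k=(n-k+1,\ldots,n,\ n-k,\ldots,1).
\]
One passes from $w_{k-1}$ to $u$ as follows. For $j=k-1,\ldots,1$ in turn, raise the entry in position $j$ from $j$ to $j+n-k$, by multiplying on the left by $s_j,s_{j+1},\ldots,s_{j+n-k-1}$ successively. Each step exchanges the value in position $j$ with the next larger value, which stands to its right, in one of the last $n-k$ positions. So each step increases the length. By the inductive hypothesis and Lemma~\ref{l.bounded}(d) and (c), the class $c_k\OO_u$ is $(m(1)+\cdots+m(k-1))$-bounded. Since $d(k,w_k)=0$, Proposition~\ref{p.seidel} gives
\[
  \OO_{w_k}=(c_k\OO_u)\star[\OO_{Z_k}],
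\]
and Lemma~\ref{l.bounded}(a) and (b) complete the induction.

As $w_r=\id$, the point class $\OO_\id$ is $m$-bounded for $m=m(1)+\cdots+m(r)$. By Lemma~\ref{l.bounded}(d) and induction on length, so is every $\OO_w$, and hence every class in $K_T(X)$. Finally, writing $p=\min(i,n-i)$, we have
\[
  m_i=\sum_{k=1}^{n-1}\min(p,k,n-k)=\sum_{j=1}^{p}(n+1-2j)=p(n-p)=i(n-i).\qedhere
\]
\end{proof}

\end{document}
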